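\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}

\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\uint}{{[0,1]}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ic}[1]{\mathrm{C}_{\sharp #1}}
\newcommand{\xc}[1]{\mathrm{XC}_{#1}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}

\begin{document}

\title{Finite choice, convex choice and excluding boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Le Roux and Pauly that choice for convex subsets of $\uint^n$ can solve choice for sets of at most $n+1$ points, but not for sets of exactly $n+2$ points. The separation is a single induction on the dimension of a box, using only continuity, compactness and connectedness. The reduction rests on the observation that a point of a simplex lets us enumerate the neighbourhoods of those vertices at which it has positive weight.
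\end{abstract}

\maketitle

\section{Introduction}
Many existence theorems have the same Weihrauch degree as the task of finding a point in a closed set of some particular shape \cite{BG,BGP}. Intervals correspond to the Intermediate Value Theorem \cite{BG}, connected sets to Brouwer's Fixed Point Theorem \cite{BLMP}, and convex sets to the fixed point theorem for non-expansive maps \cite{Neumann}. For connected sets the dimension ceases to matter from two onwards \cite{BLMP}, whereas for convex sets every further dimension adds strength.

The latter fact is due to \name{Le Roux} and \name{Pauly} \cite{LP}, who measured convex choice $\xc{n}$ in dimension $n$ against choice for finite sets. Their main result \cite[Corollary 3.24 and Theorem 3.30]{LP} is that for all $n$,
\[\ic{\leq n+1} \leqW \xc{n} \qquad\text{and}\qquad \ic{=n+2} \nleqW \xc{n}.\]
Here we prove both statements directly from the definitions.

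The new part is the separation. Given a purported reduction, we show how to steer its convex set away from any box of dimension $d$, using $d+2$ points of the finite set. We divide the box into cells, on each of which the reduction has committed to one of two regions of Cantor space. By induction, we steer the convex set away from all facets of all cells, while one spare point keeps the other region inhabited. The part of the convex set inside the box is then trapped in one cell, and we delete the region to which that cell is committed.

This argument is carried out in Section \ref{sec:technique}. Section \ref{sec:results} supplies the reduction and draws the conclusions, and Section \ref{sec:related} compares the proof with the earlier ones.

\subsection{Weihrauch reducibility}
General references are \cite{Weihrauch} for computable analysis and \cite{BGP} for Weihrauch degrees.

\begin{defi}
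For multivalued functions $f,g$ between represented spaces, $f \leqW g$ means that there are computable partial maps $H,K$ on names with the following property. Whenever $p$ names an instance of $f$, then $H(p)$ names an instance of $g$, and for every name $q$ of a solution to the latter, $K(p,q)$ names a solution to the former.
\end{defi}

Equivalent representations give the same relation, so we may fix convenient ones.
\begin{itemize}
\item A point of $\uint^n$ is named by a sequence of rational open balls $U_k$ containing it, such that $\overline{U_{k+1}} \subseteq U_k$ and $U_k$ has diameter less than $2^{-k}$. A prefix of a name ending in $U_k$ thus extends to a name of any point of $U_k \cap \uint^n$.
\item A closed subset of $\uint^n$ is named by a list of rational open balls exhausting its complement.
\item A point of $\Cantor$ is its own name. A closed subset of $\Cantor$ is named by a decreasing sequence of clopen sets of which it is the intersection.
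\end{itemize}
We use the following basic facts about closed subsets of cubes and of Cantor space \cite{Weihrauch,Pauly}. Non-membership is semidecidable. Finite products, the removal of an open ball and, by compactness, images under computable maps are computable operations.

\subsection{The choice principles}
\begin{defi}
The problem $\C_{\mathbf{X}}$ asks for a point of a given non-empty closed subset of $\mathbf{X}$. For $m \geq 1$, its restrictions to sets of exactly $m$ points and of at most $m$ points are $\C_{\mathbf{X},\sharp=m}$ and $\C_{\mathbf{X},\sharp\leq m}$. We omit $\mathbf{X}$ if it is $\Cantor$. The restriction of $\C_{\uint^n}$ to convex sets is $\xc{n}$.
\end{defi}

The middle-thirds embedding of $\Cantor$ into $\uint$ gives
\begin{equation}\label{eq:chain}
\ic{=m} \leqW \ic{\leq m} \leqW \C_{\uint,\sharp\leq m}.
\end{equation}
We shall prove the separation for the weakest of these problems and the reduction for the strongest. This also covers the formulation by trees used in \cite{LP}.\footnote{There one seeks a path through a binary tree with $\min(m,2^k)$ vertices on level $k$. In the case $\sharp=m$, all vertices beyond some level have exactly one child. Both tree problems lie between our $\ic{=m}$ and $\ic{\leq m}$. Indeed, such a tree describes its set of at most $m$ paths. Conversely, given a name of an $m$-point set, wait for $k=0,1,\ldots$ in turn until its current term meets at most $m$ cylinders of length $k$. Put the corresponding words on level $k$, and pad that level to size $\min(m,2^k)$ with further children of level $k-1$. Once the $m$ points have distinct prefixes, the levels consist of just these prefixes.}

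\section{A separation technique}
\label{sec:technique}
Throughout this section, assume that $H$ and $K$ witness $\ic{=m} \leqW \xc{n}$. We only use that they are continuous on their domains.

\subsection{Finite information about a reduction}
An \emph{input} is a name $p$ of an $m$-point set $A_p \subseteq \Cantor$. We write $D_p$ for the non-empty convex set named by $H(p)$. A \emph{condition} is a finite, non-empty, decreasing sequence $\sigma$ of non-empty clopen subsets of $\Cantor$, and $A_\sigma$ denotes its last term. The set $A_\sigma$ is infinite, and each of its $m$-point subsets is $A_p$ for some input $p$ extending $\sigma$.

\begin{defi}
Let $F \subseteq \uint^n$, and let $V \subseteq \Cantor$ be clopen. A condition $\sigma$ \emph{sends $F$ to $V$} if, for every input $p$ extending $\sigma$, every $x \in D_p \cap F$ has a name $q$ with $K(p,q) \in V$. It \emph{excludes $F$} if $D_p \cap F = \emptyset$ for every input $p$ extending $\sigma$.
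\end{defi}

Both properties persist when $\sigma$ is extended or $F$ is shrunk. A condition excluding $F$ vacuously sends $F$ to every $V$.

\begin{observation}\label{obs}
Let $p$ be an input, $\sigma$ a condition and $V$ a clopen set.
\begin{enumerate}
\item If $F$ is closed and $D_p \cap F = \emptyset$, then some prefix of $p$ excludes $F$.
\item If $q$ names $x \in D_p$ and $K(p,q) \in V$, then some prefix of $p$ sends some neighbourhood of $x$ to $V$.
\item If $\sigma$ sends $F$ to $V$ and $A_\sigma \cap V = \emptyset$, then $\sigma$ excludes $F$.
\end{enumerate}
\end{observation}
\begin{proof}
(1) Finitely many of the balls listed by $H(p)$ cover $F$, and a prefix of $p$ determines these entries of the list.

(2) Finite prefixes of $p$ and $q$ ensure that the value of $K$ is in $V$. The prefix of $q$ extends to a name of every point sufficiently close to $x$.

(3) On inputs extending $\sigma$, all answers of the reduction lie in $A_\sigma$, hence outside $V$.
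\end{proof}

\subsection{Excluding boxes}
A \emph{box} is a product of $n$ closed subintervals of $\uint$, some of which may be single points. Its dimension $d$ is the number of non-degenerate factors. Its relative boundary is the union of its $2d$ \emph{facets}, which are boxes of dimension $d-1$. In the following lemma, $B$ is the set of spare points that have to be preserved.

\begin{lem}[Exclusion]\label{lem:exclusion}
Let $\sigma$ send a $d$-dimensional box $F$ to a clopen set $V$ that meets $A_\sigma$. Let $B \subseteq A_\sigma \setminus V$ satisfy $|B|+d+2 \leq m$. Then there is a condition $\sigma'$ extending $\sigma$ which excludes $F$, and such that $A_{\sigma'}$ contains $B$ and meets $V$.
\end{lem}
\begin{proof}
We use induction on $d$. The argument includes the case $d=0$, in which there is one cell and Step 2 is void.

Partition $V$ into clopen sets $V_0,V_1$ that both meet $A_\sigma$. Call a condition or input $\rho$ extending $\sigma$ \emph{good} if $A_\rho$ contains $B$ and meets both $V_0$ and $V_1$. Thus $\sigma$ is good, and so are all sufficiently long prefixes of a good input. As $|B|+2 \leq m$, every good condition extends to a good input.

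\smallskip\noindent\textbf{Step 1: Labelling the cells.}
Take a good input $p$. Each $x \in F$ has a neighbourhood that some prefix of $p$ sends to $V_0$ or to $V_1$. For $x \in D_p$ this follows from the assumption on $\sigma$ and Observation \ref{obs}(2). For $x \notin D_p$, apply Observation \ref{obs}(1) to a small closed neighbourhood of $x$. Finitely many of these neighbourhoods cover $F$, and a sufficiently fine grid divides $F$ into $d$-dimensional boxes, the \emph{cells}, each contained in one of them. So there is a good prefix $\tau$ of $p$ that sends every cell $Q$ to $V_{i(Q)}$, for some label $i(Q) \in \{0,1\}$.

\smallskip\noindent\textbf{Step 2: Excluding the facets.}
Let $G$ be a facet of a cell $Q$, and let $i=i(Q)$. Then $\tau$ sends $G$ to $V_i$. Pick $b \in A_\tau \cap V_{1-i}$, and apply the induction hypothesis to $\tau$, $G$, $V_i$ and $B \cup \{b\}$. This is allowed, since the dimension has dropped by one and only one spare point has been added. We obtain an extension of $\tau$ that excludes $G$. It is good, as its last term contains $B \cup \{b\}$ and meets $V_i$. Treating the finitely many facets in turn, we may assume that the good condition $\tau$ excludes all facets of all cells.

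\smallskip\noindent\textbf{Step 3: Deleting the answer.}
Take a good input $p'$ extending $\tau$. The set $D_{p'} \cap F$ is convex, hence connected, and meets no facet of a cell. The relative interiors of the cells are disjoint and open in $F$, so there is a cell $Q$ such that $D_{p'}$ misses all the other cells. By Observation \ref{obs}(1), some good prefix $\tau'$ of $p'$ extending $\tau$ excludes all the other cells. Hence $\tau'$ sends the whole of $F$ to $V_{i(Q)}$.

Obtain $\sigma'$ by appending $A_{\tau'} \setminus V_{i(Q)}$ to $\tau'$. This set contains $B$ and meets $V_{1-i(Q)} \subseteq V$, and $\sigma'$ excludes $F$ by Observation \ref{obs}(3).
\end{proof}

\section{Results for finite and convex choice}
\label{sec:results}
\subsection{Choice from a simplex}
As in \cite{LP}, we place the given points on the moment curve and ask for a point in the simplex they span.

\begin{prop}\label{prop:reduction}
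$\C_{\uint,\sharp\leq n+1} \leqW \xc{n}$.
\end{prop}
\begin{proof}
Let $\gamma(t)=(t,t^2,\ldots,t^n)$, and let $\Delta \subseteq \uint^{n+1}$ be the standard simplex. From a closed set $A \subseteq \uint$ we can compute the closed set
\[S(A) := \Big\{\sum_{i=0}^n \lambda_i\gamma(a_i) \;\Big|\; (a_0,\ldots,a_n) \in A^{n+1},\ \lambda \in \Delta\Big\} \subseteq \uint^n,\]
since it is the image of $A^{n+1}\times\Delta$ under a computable map. If $|A| \leq n+1$, then $S(A)$ is the convex hull of $\gamma[A]$.

Given $A$ with $1 \leq |A| \leq n+1$, use $\xc{n}$ to find some $x \in S(A)$. By Vandermonde's determinant the points $\gamma(a)$, $a \in A$, are affinely independent. So $x$ is a convex combination $\sum_{a \in A}\mu_a\gamma(a)$ in exactly one way. Let $P := \{a \in A \mid \mu_a>0\}$, which is non-empty. By uniqueness, every rational open interval $I$ satisfies
\[I \cap P \neq \emptyset \iff x \notin S(A \setminus I).\]
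The right-hand side is semidecidable, so we can enumerate the rational open intervals that meet $P$. Among these, search successively for $I_0,I_1,\ldots$ such that $\overline{I_{k+1}} \subseteq I_k$ and $I_k$ has length less than $2^{-k}$. Each search succeeds, as any sufficiently small interval around a point of $I_k \cap P$ can serve as $I_{k+1}$. The sequence names a point of $\overline{P}=P \subseteq A$.
\end{proof}

\subsection{Application of the exclusion lemma}
\begin{prop}\label{prop:separation}
If $m \geq n+2$, then $\ic{=m} \nleqW \xc{n}$.
\end{prop}
\begin{proof}
Assume that there is a reduction. Every condition sends $F=\uint^n$ to $V=\Cantor$. Lemma \ref{lem:exclusion} with $d=n$ and $B=\emptyset$ yields a condition that excludes $\uint^n$. Any input $p$ extending it has $D_p=\emptyset$, a contradiction.
\end{proof}

\begin{thm}[\name{Le Roux} \& \name{Pauly} \cite{LP}]\label{thm:main}
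For all $m \geq 1$ and $n \geq 0$,
\[\ic{=m} \leqW \xc{n} \iff \ic{\leq m} \leqW \xc{n} \iff m \leq n+1.\]
\end{thm}
\begin{proof}
Combine \eqref{eq:chain} with Propositions \ref{prop:reduction} and \ref{prop:separation}.
\end{proof}

\begin{cor}
$\xc{n} \leW \xc{n+1}$.
\end{cor}
\begin{proof}
The map $D \mapsto D \times \{0\}$ provides the reduction. By Theorem \ref{thm:main}, $\ic{=n+2}$ reduces to $\xc{n+1}$ but not to $\xc{n}$.
\end{proof}

The proof of Proposition \ref{prop:separation} applies to continuous reductions, and it uses convexity only to know that $D_p \cap F$ is connected or empty for every box $F$. The separation therefore holds for choice from all closed sets with this property. Connectedness of $D_p$ alone would not suffice, as connected choice in dimension two is already equivalent to $\C_\Cantor$ \cite{BLMP}.

\section{Some related work}
\label{sec:related}
The original proof of the separation also lowers the dimension one step at a time, and the idea of cutting a convex set by axis-parallel hyperplanes comes from there \cite[Proposition 3.26]{LP}. That proof finds a hyperplane which the convex set must \emph{meet}. This requires the large radius principle, the compositional product, an absorption theorem for fractals, and an auxiliary family of choice principles that has to be shown to consist of fractals \cite[Theorem 2.3, Lemma 2.12, Corollary 2.13, Proposition 3.28]{LP}. In Lemma \ref{lem:exclusion} the convex set is instead made to \emph{miss} the cuts, and none of these tools is needed. The cuts are made after the cells have been labelled, so we always know in which of the two regions to continue. This is why each dimension costs only one point. Passing to the boundaries of small neighbourhoods follows the familiar pattern of the Menger--Urysohn inductive dimension.

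A second approach is due to \name{Kihara} and \name{Pauly} \cite{KP}. Writing $\mathrm{Sort}_k$ for the problem of sorting an infinite sequence over $k$ letters, they show $\xc{n} \leqW \mathrm{Sort}_{n+1}$ and $\ic{\leq n+2} \nleqW \mathrm{Sort}_{n+1}$, the latter by a priority construction together with the recursion theorem. We do not recover their results on sorting. On the other hand, their route gives the separation only for sets of \emph{at most} $n+2$ points, because $\ic{=m} \leqW \C_\mathbb{N} \leqW \mathrm{Sort}_2$ for every $m$ (see \cite[Figure 1]{KP}). A one-dimensional precursor of Step 3 occurs in their proof of $\C_2 \times \mathrm{AoUC} \nleqW \xc{1}$, where an interval is confined to a cell on which the answer is fixed, and that answer is then removed.

In Proposition \ref{prop:reduction}, both the moment curve and the test whether $x$ leaves the convex hull upon removal of a ball are taken from \cite[Propositions 3.16 and 3.23]{LP}, where the one-dimensional case of the second proposition is credited to \name{Brattka}. Our only change is to note that the test describes the single closed set $P$ by positive information. Selecting a point from such information is standard (cf.~\cite{BP}), and there is no need to separate or count the vertices.

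\end{document}
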